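\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}

\begin{document}
\title[Rigidity of Buser's inequality on $\RCD$ spaces]
{A short proof of the rigidity of Buser's inequality on $\RCD$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Ponti, Mondino and Semola proved that an $\RCD(K,\infty)$ space with $K>0$
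attaining equality in the sharp Buser inequality splits off a Gaussian line. We
give a short proof, which uses neither Cheeger sets nor any earlier rigidity or
splitting theorem. A differential form of Buser's inequality shows that equality
forces $\lambda_1=K$. The product structure is then read off from the cases of
equality in the log-Harnack and Talagrand inequalities. This second part reproves
the rigidity of the spectral gap, due to Gigli, Ketterer, Kuwada and Ohta, without
Hessians or regular Lagrangian flows.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\di)$ be a complete separable metric space with more than one point, and
let $\mm$ be a Borel probability measure on $X$ with full support. We write
$\mathsf{Lip}_b(X)$ for the bounded Lipschitz functions and
$\lip(f)(x):=\limsup_{y\to x}|f(y)-f(x)|/\di(x,y)$ for the slope, which is $0$ at
isolated points. The \emph{spectral gap}, the \emph{perimeter} of a Borel set $A$
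and the \emph{Cheeger constant} are
\begin{align*}
\lambda_1&:=\inf\Big\{\int_X\lip(f)^2\dd\mm\ :\ f\in\mathsf{Lip}_b(X),\
 \int_Xf\dd\mm=0,\ \int_Xf^2\dd\mm=1\Big\},\\
\Per(A)&:=\inf\Big\{\liminf_{n\to\infty}\int_X\lip(f_n)\dd\mm\ :\
 f_n\in\mathsf{Lip}_b(X),\ f_n\to\chi_A\text{ in }L^1(X,\mm)\Big\},\\
h(X)&:=\inf\big\{\Per(A)/\mm(A)\ :\ 0<\mm(A)\le 1/2\big\}.
\end{align*}
By truncation and cut-off, the same values are obtained with Lipschitz functions
of bounded support, or with functions that are Lipschitz on bounded sets.

Cheeger \cite{Ch} proved that $\lambda_1\ge h(X)^2/4$ on compact manifolds, and
Buser \cite{Bu} found a reverse inequality under a lower bound on the Ricci
curvature. Ledoux \cite{Le1,Le2} reproved Buser's result with the heat semigroup
and removed the dependence on the dimension. De Ponti and Mondino sharpened this
method and carried it over to $\RCD(K,\infty)$ spaces. We only consider $K>0$. In
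this case the measure is automatically finite, so that $\mm(X)=1$ is merely a
normalization. Set
\[
J_K(t):=\sqrt{\frac{2}{\pi K}}\,\arctan\sqrt{e^{2Kt}-1},\qquad
\gamma_K:=\sqrt{\frac{K}{2\pi}}\,e^{-Ks^2/2}\dd s .
\]

\begin{theorem}[Theorem 1.1 in \cite{DeMo}]\label{thm:DeMo}
Every $\RCD(K,\infty)$ space $(X,\di,\mm)$ with $K>0$ satisfies
\begin{equation}\label{eq:Buser}
h(X)\ge\sup_{t>0}\frac{1-e^{-\lambda_1t}}{J_K(t)}.
\end{equation}
\end{theorem}

The aim of this note is to give a simpler proof of the following theorem of De
Ponti, Mondino and Semola.

\begin{theorem}[Theorem 1.2 in \cite{DMS}]\label{thm:Main}
Let $(X,\di,\mm)$ be an $\RCD(K,\infty)$ space with $K>0$. Equality holds in
\eqref{eq:Buser} if and only if there are an $\RCD(K,\infty)$ space
$(Y,\di_Y,\mm_Y)$, possibly a point, and an isomorphism of metric measure spaces
\begin{equation}\label{eq:split}
(X,\di,\mm)\cong(Y,\di_Y,\mm_Y)\times(\R,|\cdot|,\gamma_K).
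\end{equation}
\end{theorem}

The only earlier proof that we know is the one in \cite{DMS}. It produces a set
attaining $h(X)$, by compactness in $\mathrm{BV}$ and the Gaussian isoperimetric
inequality \cite{BL,AM}. A local Poincar\'e inequality then shows that the
supremum is not attained at a finite time, so that this set is extremal for the
Gaussian isoperimetric inequality. The splitting is finally quoted from Han
\cite{Han}. Han's argument, which extends \cite{ABS}, uses second order calculus
and the theory of flows of \cite{AT} to construct an eigenfunction with
eigenvalue $K$. The passage from such an eigenfunction to \eqref{eq:split} is the
next theorem, due to Cheng and Zhou \cite{CZ} for weighted manifolds and to
Gigli, Ketterer, Kuwada and Ohta in general.

\begin{theorem}[Theorem 1.1 in \cite{GKKO}, with $k=1$]\label{thm:gap}
If $(X,\di,\mm)$ is an $\RCD(K,\infty)$ space with $\lambda_1=K>0$, then
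\eqref{eq:split} holds for some $\RCD(K,\infty)$ space $(Y,\di_Y,\mm_Y)$.
\end{theorem}

Our first observation replaces everything that precedes Theorem~\ref{thm:gap} in
this chain. The two estimates behind \eqref{eq:Buser} in \cite{Le1,DeMo}, when
combined in a different order, give
\begin{equation}\label{eq:diff}
\frac1{h(X)}\le J_K(t)+\frac{J_K'(t)}{\lambda_1}\qquad\text{for every }t>0.
\end{equation}
Inequality \eqref{eq:Buser} is an integrated form of \eqref{eq:diff}, and one
variable calculus shows that equality in it forces $\lambda_1=K$. No optimal set
is needed. This is done in Section~\ref{sec:main}.

Our second observation gives a direct proof of Theorem~\ref{thm:gap}, so that the
splitting need not be quoted either. The proof in \cite{GKKO} shows that the
eigenfunction $u$ has vanishing Hessian, lifts it to an affine function on the
Wasserstein space, builds the regular Lagrangian flow of $\nabla u$, and then
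follows \cite{Gi}. We note instead that $u$ has a Gaussian law under every heat
kernel measure. If $|u(x)-u(y)|=\di(x,y)$, the log-Harnack inequality then
determines the ratio of the heat kernels at $x$ and $y$, and letting
$t\downarrow0$ gives Pythagoras' theorem. Talagrand's inequality provides enough
such pairs $(x,y)$, and it also splits the measure. This is done in
Section~\ref{sec:gap}. From the $\RCD$ theory we use only the general facts
listed in Section~\ref{sec:prel}, none of which concerns a case of equality.

We close with some related results. Li \cite{Li} proves that equality in the
Wasserstein contraction between two heat kernels implies splitting, relying on
\cite{ABS,Han} in the non-smooth case. For smooth Ricci flows, Chow and Koirala
\cite{CK} obtain splitting from equality in the bound for the Fisher metric of
the heat kernel, an infinitesimal analogue of the log-Harnack inequality, by
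Bochner's formula and the strong maximum principle. The law of $u$ when
$\lambda_1$ is close to $K$ is studied by Bertrand and Fathi \cite{BF}.

\section{Preliminaries}\label{sec:prel}

Replacing $\di$ by $\sqrt K\,\di$ turns $K$, $\lambda_1$, $h(X)$ into $1$,
$\lambda_1/K$, $h(X)/\sqrt K$, and $J_K(t)=J_1(Kt)/\sqrt K$. We therefore assume
from now on that $K=1$, and write $J:=J_1$, $\gamma:=\gamma_1$, $h:=h(X)$. Thus
\[
J(0)=0,\qquad J'(t)=\sqrt{\frac{2}{\pi(e^{2t}-1)}},\qquad
J(\infty)=\sqrt{\frac\pi2}.
\]

\subsection{Curvature bounds and heat flow}
The relative entropy of two probability measures is
$\Ent(\mu|\nu):=\int\log\frac{\mathrm d\mu}{\mathrm d\nu}\dd\mu$ if $\mu\ll\nu$,
and $+\infty$ otherwise. It is nonnegative, vanishes only if $\mu=\nu$, and does
not increase when both measures are pushed forward by the same map. Moreover
\begin{equation}\label{eq:dual}
\Ent(\mu|\nu)=\sup\Big\{\int f\dd\mu-\log\int e^f\dd\nu\ :\
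f\text{ bounded and Borel}\Big\}.
\end{equation}

The space is $\CD(1,\infty)$ \cite{St,LV} if any two probability measures
$\mu_0,\mu_1$ with finite second moment and finite entropy are joined by a
geodesic $(\mu_s)_{s\in[0,1]}$ for the Wasserstein distance $W_2$ along which
\begin{equation}\label{eq:CD}
\Ent(\mu_s|\mm)\le(1-s)\Ent(\mu_0|\mm)+s\,\Ent(\mu_1|\mm)
-\tfrac12s(1-s)W_2^2(\mu_0,\mu_1).
\end{equation}
Then $\mm$ has Gaussian tails \cite[Theorem 4.26]{St}, hence finite moments of all
orders. Taking $\mu_0=\mm$ in \eqref{eq:CD}, dividing by $s$ and letting
$s\downarrow0$ gives \emph{Talagrand's inequality}
\begin{equation}\label{eq:Tal}
W_2^2(\mm,\mu)\le2\,\Ent(\mu|\mm)\qquad\text{for $\mu$ with finite second moment.}
\end{equation}

The Cheeger energy $\Ch_X$ is the lower semicontinuous envelope in $L^2(X,\mm)$ of
the functional $\frac12\int_X\lip(f)^2\dd\mm$ on $\mathsf{Lip}_b(X)$. On its domain
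$W^{1,2}$ it equals $\frac12\int_X|\nabla f|^2\dd\mm$, where $|\nabla f|$ is the
minimal weak upper gradient, and $|\nabla f|\le\lip(f)$ for Lipschitz $f$. The
space is $\RCD(1,\infty)$ if it is $\CD(1,\infty)$ and $\Ch_X$ is quadratic. Then
$2\Ch_X$ is a strongly local Dirichlet form \cite{AGS1}, with generator $\Delta$
and Markov semigroup $H_t=e^{t\Delta}$. In particular we have the chain rule
\begin{equation}\label{eq:chain}
\Delta\,\eta(v)=\eta'(v)\Delta v+\eta''(v)|\nabla v|^2
\end{equation}
whenever $v\in D(\Delta)$, $|\nabla v|\in L^\infty$, and $\eta\in C^2(\R)$ has
bounded first and second derivatives on an interval containing the range of $v$.

We use the following four properties of $\RCD(1,\infty)$ spaces, where $t>0$.
\begin{itemize}
\item[(H1)] \emph{Heat kernel} \cite[Section 6.1]{AGS1}. There are probability
measures $p_{t,x}$, $x\in X$, such that for bounded Borel $f$ the function
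$x\mapsto\int f\dd p_{t,x}$ is a continuous representative of $H_tf$. We always
use this representative. For every $x$, $p_{t,x}\to\delta_x$ weakly as
$t\downarrow0$.
\item[(H2)] \emph{Bakry--\'Emery estimate and Sobolev-to-Lipschitz property}
\cite[Theorem 6.2]{AGS1}. If $f\in W^{1,2}$, then
$|\nabla H_tf|^2\le e^{-2t}H_t(|\nabla f|^2)$ a.e. If moreover $|\nabla f|\le1$
a.e., then $f$ has a $1$-Lipschitz representative.
\item[(H3)] \emph{Lipschitz regularization} (\cite{BL},
\cite[Proposition 3.1]{DeMo}). If $f$ is bounded, then
$|\nabla H_tf|\le J'(t)\|f\|_\infty$ a.e.
\item[(H4)] \emph{Wang's log-Harnack inequality} (\cite{Wa},
\cite[Lemma 4.6]{AGS2}). If $f$ is bounded and Borel, then for all $x,y\in X$
\[
H_tf(x)\le\log H_t(e^f)(y)+\frac{\di^2(x,y)}{2(e^{2t}-1)}.
\]
\end{itemize}

\subsection{Spectrum of the Laplacian}
By the definition of $\Ch_X$, the number $\lambda_1$ is the best constant in the
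Poincar\'e inequality $\lambda_1\int_Xf^2\dd\mm\le\int_X|\nabla f|^2\dd\mm$ for
$f\in W^{1,2}$ with mean zero. It is finite since $X$ is not a point, and it is
well known that $\lambda_1\ge1$ (see for instance \cite[(1.1)]{GKKO}). In
particular $H_tf\to\int_Xf\dd\mm$ in $L^1$ as $t\to\infty$, first for $f\in L^2$
and then by density for $f\in L^1$. The embedding $W^{1,2}\subset L^2$ is compact
\cite[Proposition 6.7]{GMS}, so $\lambda_1$ is an eigenvalue of $-\Delta$.

\section{Proof of Theorem \ref{thm:Main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
\textbf{Step 1.} We prove \eqref{eq:diff}. Let $A$ have finite perimeter and
$0<\mm(A)\le1/2$. Set $f:=\chi_A-\mm(A)$ and
\[
\phi(t):=2\int_Xf\,H_tf\dd\mm=2\|H_{t/2}f\|_2^2,\qquad\text{so that}\qquad
\phi(0)=2\mm(A)(1-\mm(A))\ge\mm(A).
\]
We claim that for every $t>0$
\begin{equation}\label{eq:twosided}
\lambda_1\phi(t)\le-\phi'(t)\le J'(t)\Per(A).
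\end{equation}
Since $-\phi'(t)=2\int_X|\nabla H_{t/2}f|^2\dd\mm$, the first bound is the
Poincar\'e inequality. For the second, take Lipschitz functions $0\le f_n\le1$
with $f_n\to\chi_A$ in $L^1$, hence in $L^2$, and
$\int_X\lip(f_n)\dd\mm\to\Per(A)$. The function $g:=2\chi_A-1$ differs from $2f$
by a constant and $\|g\|_\infty=1$, so (H3) gives
\[
-\phi'(t)=-\int_X\chi_A\,\Delta H_tg\dd\mm
=\lim_{n\to\infty}\int_X\nabla f_n\cdot\nabla H_tg\dd\mm\le J'(t)\Per(A).
\]
Now \eqref{eq:twosided} yields
\[
\mm(A)\le\phi(0)=\phi(t)-\int_0^t\phi'(s)\dd s
\le\Big(\frac{J'(t)}{\lambda_1}+J(t)\Big)\Per(A),
\]
and \eqref{eq:diff} follows since $A$ is arbitrary.

\medskip
\textbf{Step 2.} Let $R(t):=(1-e^{-\lambda_1t})/J(t)$. Inequality \eqref{eq:diff}
can be written as
\[
\big(e^{\lambda_1t}J(t)\big)'\ge\frac1h\big(e^{\lambda_1t}\big)',
\]
and it is strict for small $t$, because $J'(t)\to\infty$ as $t\downarrow0$.
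Integrating from $0$ we get
\begin{equation}\label{eq:strict}
R(t)<h\qquad\text{for every }t\in(0,\infty).
\end{equation}
Suppose that $\sup R=h$. As $R$ is continuous and tends to $0$ as $t\downarrow0$,
\eqref{eq:strict} forces $h=R(\infty)=1/J(\infty)$. We insert this value in
\eqref{eq:diff}. With $r:=(e^{2t}-1)^{-1/2}$,
\[
\lambda_1\le\frac{J'(t)}{J(\infty)-J(t)}=\frac{r}{\arctan r}\longrightarrow1
\qquad\text{as }t\to\infty.
\]
Hence $\lambda_1=1$, and \eqref{eq:split} follows from Theorem~\ref{thm:gap},
which is proved in the next section.

\medskip
\textbf{Step 3.} Conversely, assume \eqref{eq:split}. The set
$Y\times(-\infty,0]$ has measure $1/2$, and piecewise linear functions of the
second variable show that its perimeter is at most $1/\sqrt{2\pi}$. By
\eqref{eq:strict}, $h\le\sqrt{2/\pi}=R(\infty)\le\sup R\le h$.
\end{proof}

\section{On the equality case in the spectral gap}\label{sec:gap}

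The first lemma holds on every $\RCD(1,\infty)$ space. It recovers the distance
from
\[
E_t(x,y):=2(e^{2t}-1)\,\Ent(p_{t,x}|p_{t,y}).
\]
It is an elementary relative of Varadhan's formula, for which see \cite{GTT} in
this setting. The lower bound is the duality argument of Bobkov and G\"otze
\cite{BG}, applied to the usual concentration estimate for the heat kernel.

\begin{lemma}\label{lem:entropy}
For all $x,y\in X$ we have $E_t(x,y)\le\di^2(x,y)$ for every $t>0$, and
$E_t(x,y)\to\di^2(x,y)$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
The upper bound is (H4) combined with \eqref{eq:dual}.

Let $f$ be bounded and $L$-Lipschitz, and set $v_s:=H_{t-s}f$, so that
$|\nabla v_s|\le L$ by (H2). The $L^2$-valued curve $s\mapsto H_s(e^{v_s})$ is
continuous on $[0,t]$ and $C^1$ on $(0,t)$, and by \eqref{eq:chain}
\[
\frac{\mathrm d}{\mathrm ds}H_s(e^{v_s})
=H_s\big(\Delta e^{v_s}-e^{v_s}\Delta v_s\big)
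=H_s\big(e^{v_s}|\nabla v_s|^2\big)\le L^2H_s(e^{v_s}).
\]
Therefore $\log H_t(e^f)\le H_tf+tL^2$ a.e., and everywhere by continuity. By
\eqref{eq:dual},
\[
\Ent(p_{t,x}|p_{t,y})\ge H_tf(x)-H_tf(y)-tL^2.
\]
Choose $f=\frac r{2t}\,g$, where $r:=\di(x,y)$ and $g:=\min\{\di(\cdot,y),r\}$.
Then
\[
E_t(x,y)\ge4t\,\Ent(p_{t,x}|p_{t,y})\ge2r\big(H_tg(x)-H_tg(y)\big)-r^2,
\]
and the right hand side tends to $r^2$ as $t\downarrow0$, by (H1).
\end{proof}

From now on we assume $\lambda_1=1$ and fix $u\in D(\Delta)$ with $\Delta u=-u$
and $\|u\|_2=1$. We write $N(a,\sigma^2)$ for the Gaussian law on $\R$ with mean
$a$ and variance $\sigma^2$. The facts in the next lemma are known (compare
\cite[Proposition 3.2]{GKKO} and \cite{BF}). We give a direct proof.

\begin{lemma}\label{lem:gauss}
The function $u$ has a $1$-Lipschitz representative, and for it
\[
u_\sharp\,p_{t,x}=N\big(e^{-t}u(x),\,1-e^{-2t}\big)\quad
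\text{for all }x\in X,\ t>0,\qquad u_\sharp\mm=\gamma.
\]
\end{lemma}

\begin{proof}
Since $H_tu=e^{-t}u$, (H2) gives $|\nabla u|^2\le H_t(|\nabla u|^2)$. Letting
$t\to\infty$ we find $|\nabla u|^2\le\int_X|\nabla u|^2\dd\mm=1$. Hence
$|\nabla u|=1$ a.e., and $u$ has a $1$-Lipschitz representative.

For $\xi\in\R$ let $w_\xi:=\exp(i\xi u+\xi^2/2)$. This is a $C^1$ curve in $L^2$,
and by \eqref{eq:chain}
\[
\Delta w_\xi=(-i\xi u-\xi^2)\,w_\xi=-\xi\,\partial_\xi w_\xi.
\]
So $t\mapsto w_{e^{-t}\xi}$ solves the heat equation, that is,
$H_tw_\xi=w_{e^{-t}\xi}$. Both sides are continuous, hence for every $x$
\[
\int_Xe^{i\xi u}\dd p_{t,x}
=\exp\Big(i\xi e^{-t}u(x)-\tfrac12(1-e^{-2t})\xi^2\Big).
\]
This identifies $u_\sharp p_{t,x}$. Integrating in $x$ against $\mm$ and letting
$t\to\infty$ gives $\int_Xe^{i\xi u}\dd\mm=e^{-\xi^2/2}$.
\end{proof}

The candidate for the squared distance in the factor $Y$ is the continuous
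symmetric function
\[
Q(x,y):=\di^2(x,y)-\big(u(x)-u(y)\big)^2\ge0.
\]
The next lemma is the key point. Its proof is an instance of the principle of
Kullback and Leibler \cite{KL} that a statistic which loses no relative entropy
determines the likelihood ratio.

\begin{lemma}[Pythagoras' theorem]\label{lem:pyth}
If $Q(x,y)=0$, then $Q(z,x)=Q(z,y)$ for every $z\in X$.
\end{lemma}

\begin{proof}
Fix $t>0$ and set
\[
\ell:=\frac{\big(u-e^{-t}u(y)\big)^2-\big(u-e^{-t}u(x)\big)^2}{2(1-e^{-2t})},
\qquad\nu:=e^{\ell}\,p_{t,y}.
\]
By Lemma~\ref{lem:gauss}, $e^\ell$ is the density of $u_\sharp p_{t,x}$ with
respect to $u_\sharp p_{t,y}$, composed with $u$. So $\nu$ is a probability
measure. Moreover $\ell$ is an affine function of $u$, and $u$ has mean
$e^{-t}u(z)$ under $p_{t,z}$. Thus the identity
$\Ent(p_{t,z}|\nu)=\Ent(p_{t,z}|p_{t,y})-\int\ell\dd p_{t,z}$, in which all terms
are finite, reads
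\begin{equation}\label{eq:key}
2(e^{2t}-1)\,\Ent(p_{t,z}|\nu)
=E_t(z,y)-\big(u(z)-u(y)\big)^2+\big(u(z)-u(x)\big)^2.
\end{equation}
For $z=x$ the right hand side is at most $Q(x,y)=0$, by Lemma~\ref{lem:entropy}.
Hence $\nu=p_{t,x}$. For arbitrary $z$ the left hand side of \eqref{eq:key} is
therefore $E_t(z,x)$, and we conclude by letting $t\downarrow0$ and using
Lemma~\ref{lem:entropy} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Write $x\sim y$ if $Q(x,y)=0$. By Lemma~\ref{lem:pyth} this is an equivalence
relation, and $Q(x,x')$ depends only on the classes of $x$ and $x'$. On each class
$u$ preserves distances, so it is injective there.

\medskip
\textbf{Step 1.} We show that $u$ maps every class onto $\R$. Fix $a\in\R$ and let
$\mm_a:=e^{au-a^2/2}\mm$. Since $u_\sharp\mm=\gamma$, this is a probability
measure with $\int u\dd\mm_a=a$ and $\Ent(\mm_a|\mm)=a^2/2$. Its density is in
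$L^2(X,\mm)$, so its second moment is finite. Let $\pi_a$ be a $W_2$-optimal
coupling of $\mm$ and $\mm_a$. Expanding the square and using \eqref{eq:Tal},
\[
\int\Big[Q(x,y)+\big(u(y)-u(x)-a\big)^2\Big]\dd\pi_a(x,y)
=W_2^2(\mm,\mm_a)-a^2\le0.
\]
So $\pi_a$ is concentrated on the closed set
\[
\Gamma_a:=\{(x,y)\ :\ x\sim y,\ u(y)=u(x)+a\}.
\]
If $(x,y),(x',y')\in\Gamma_a$, then $Q(y,y')=Q(x,x')$ and
$u(y)-u(y')=u(x)-u(x')$, whence $\di(y,y')=\di(x,x')$. As $X$ is complete, it
follows that the projection of $\Gamma_a$ to the first factor is closed. This
projection has full $\mm$-measure, so it is all of $X$. Since $a$ is arbitrary,
the claim follows.

\medskip
\textbf{Step 2.} We split the distance and the measure. Let $Y:=\{u=0\}$, a closed
subset of $X$, with the restricted distance $\di_Y$. By Step 1 each $x$ is
equivalent to exactly one point $P(x)\in Y$, and $(P,u):X\to Y\times\R$ is a
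bijection. It is an isometry, because
\[
\di_Y^2\big(P(x),P(x')\big)=Q\big(P(x),P(x')\big)=Q(x,x')
=\di^2(x,x')-\big(u(x)-u(x')\big)^2.
\]
Let $\mm_Y:=P_\sharp\mm$, which has full support in $Y$. Since $P(x)=P(y)$ for
$\pi_a$-a.e.\ $(x,y)$, we have $P_\sharp\mm_a=\mm_Y$. This means that, for every
Borel set $B\subset Y$,
\[
\int_{P^{-1}(B)}e^{au}\dd\mm=\mm_Y(B)\,e^{a^2/2}\qquad\text{for all }a\in\R.
\]
By uniqueness of the Laplace transform,
$u_\sharp(\mm|_{P^{-1}(B)})=\mm_Y(B)\,\gamma$. Hence
$(P,u)_\sharp\mm=\mm_Y\otimes\gamma$, and we identify $X$ with $Y\times\R$.

\medskip
\textbf{Step 3.} It remains to check that $Y$ is $\RCD(1,\infty)$, which is
routine (compare \cite{Gi,GKKO}). Let $\mu_0,\mu_1$ be probability measures on $Y$
with finite second moment and finite entropy. The measures $\mu_0\otimes\gamma$
and $\mu_1\otimes\gamma$ on $X$ have the same entropies and the same mutual
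distance as $\mu_0$ and $\mu_1$. Join them by a geodesic satisfying
\eqref{eq:CD}. Since $P_\sharp$ increases neither $W_2$ nor the entropy, the image
of this geodesic is a geodesic from $\mu_0$ to $\mu_1$ satisfying \eqref{eq:CD}
in $Y$.

Finally, $\Ch_Y$ is quadratic because $\Ch_Y(f)=\Ch_X(f\circ P)$ for all
$f\in L^2(Y,\mm_Y)$. Indeed, the inequality $\ge$ follows from
$\lip(g\circ P)\le\lip(g)\circ P$ for $g\in\mathsf{Lip}_b(Y)$. For the other one,
let $g_n\in\mathsf{Lip}_b(X)$ converge to $f\circ P$ in $L^2(X,\mm)$. The averages
$\bar g_n(y):=\int g_n(y,s)\dd\gamma(s)$ belong to $\mathsf{Lip}_b(Y)$ and converge
to $f$ in $L^2(Y,\mm_Y)$. Fatou's lemma for the bounded difference quotients and
Jensen's inequality give
\[
\lip(\bar g_n)^2(y)\le\int_\R\lip(g_n)^2(y,s)\dd\gamma(s).
\]
Integrating over $Y$ and letting $n\to\infty$ we obtain
$\Ch_Y(f)\le\Ch_X(f\circ P)$.
\end{proof}

\begin{thebibliography}{99}

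\bibitem{ABS} L.~Ambrosio, E.~Bru\'e, D.~Semola, \emph{Rigidity of the
1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces}, Geom.
Funct. Anal. 29 (2019), 949--1001.

\bibitem{AGS1} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Metric measure spaces
with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014),
1405--1490.

\bibitem{AGS2} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Bakry--\'Emery
curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab.
43 (2015), 339--404.

\bibitem{AM} L.~Ambrosio, A.~Mondino, \emph{Gaussian-type isoperimetric
inequalities in $\RCD(K,\infty)$ probability spaces for positive $K$}, Rend.
Lincei Mat. Appl. 27 (2016), 497--514.

\bibitem{AT} L.~Ambrosio, D.~Trevisan, \emph{Well-posedness of Lagrangian flows
and continuity equations in metric measure spaces}, Anal. PDE 7 (2014),
1179--1234.

\bibitem{BL} D.~Bakry, M.~Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality
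for an infinite dimensional diffusion generator}, Invent. Math. 123 (1996),
259--281.

\bibitem{BF} J.~Bertrand, M.~Fathi, \emph{Stability of eigenvalues and observable
diameter in $\RCD(1,\infty)$ spaces}, arXiv:2107.05324.

\bibitem{BG} S.~G.~Bobkov, F.~G\"otze, \emph{Exponential integrability and
transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal.
163 (1999), 1--28.

\bibitem{Bu} P.~Buser, \emph{A note on the isoperimetric constant}, Ann. Sci.
\'Ecole Norm. Sup. (4) 15 (1982), 213--230.

\bibitem{Ch} J.~Cheeger, \emph{A lower bound for the smallest eigenvalue of the
Laplacian}, in Problems in Analysis, Princeton Univ. Press, 1970, 195--199.

\bibitem{CZ} X.~Cheng, D.~Zhou, \emph{Eigenvalues of the drifted Laplacian on
complete metric measure spaces}, Commun. Contemp. Math. 19 (2017), 1650001.

\bibitem{CK} B.~Chow, R.~Koirala, \emph{The Fisher metric of the Ricci flow heat
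kernel}, arXiv:2608.14478.

\bibitem{DeMo} N.~De Ponti, A.~Mondino, \emph{Sharp Cheeger--Buser type
inequalities in $\RCD(K,\infty)$ spaces}, J. Geom. Anal. 31 (2021), 2416--2438.

\bibitem{DMS} N.~De Ponti, A.~Mondino, D.~Semola, \emph{The equality case in
Cheeger's and Buser's inequalities on $\RCD$ spaces}, J. Funct. Anal. 281 (2021),
109022; arXiv:2008.12358.

\bibitem{Gi} N.~Gigli, \emph{The splitting theorem in non-smooth context},
arXiv:1302.5555.

\bibitem{GKKO} N.~Gigli, C.~Ketterer, K.~Kuwada, S.~Ohta, \emph{Rigidity for the
spectral gap on $\RCD(K,\infty)$-spaces}, Amer. J. Math. 142 (2020), 1559--1594.

\bibitem{GMS} N.~Gigli, A.~Mondino, G.~Savar\'e, \emph{Convergence of pointed
non-compact metric measure spaces and stability of Ricci curvature bounds and heat
flows}, Proc. Lond. Math. Soc. (3) 111 (2015), 1071--1129.

\bibitem{GTT} N.~Gigli, L.~Tamanini, D.~Trevisan, \emph{Viscosity solutions of
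Hamilton--Jacobi equation in $\RCD(K,\infty)$ spaces and applications to large
deviations}, arXiv:2203.11701.

\bibitem{Han} B.-X.~Han, \emph{Rigidity of some functional inequalities on RCD
spaces}, J. Math. Pures Appl. 145 (2021), 163--203.

\bibitem{KL} S.~Kullback, R.~A.~Leibler, \emph{On information and sufficiency},
Ann. Math. Statist. 22 (1951), 79--86.

\bibitem{Le1} M.~Ledoux, \emph{A simple analytic proof of an inequality by
P.~Buser}, Proc. Amer. Math. Soc. 121 (1994), 951--959.

\bibitem{Le2} M.~Ledoux, \emph{Spectral gap, logarithmic Sobolev constant, and
geometric bounds}, Surveys in Differential Geometry IX, Int. Press, 2004,
219--240.

\bibitem{Li} Z.~Li, \emph{On the rigidity of Wasserstein contraction along heat
flows}, arXiv:2505.02280.

\bibitem{LV} J.~Lott, C.~Villani, \emph{Ricci curvature for metric-measure spaces
via optimal transport}, Ann. of Math. (2) 169 (2009), 903--991.

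\bibitem{St} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I}, Acta
Math. 196 (2006), 65--131.

\bibitem{Wa} F.-Y.~Wang, \emph{Harnack inequalities on manifolds with boundary and
applications}, J. Math. Pures Appl. 94 (2010), 304--321.

\end{thebibliography}
\end{document}
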